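\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathsf T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Propagation of chaos for all algebraic moderate scalings]{Derivation of the Degenerate Keller-Segel System from a Stochastic Particle System: Propagation of Chaos for All Algebraic Moderate Scalings}
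\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the particle system from which Chen, Gvozdik and Li derived the Keller-Segel system with porous medium diffusion in $\R^d$, $d\ge3$. Its pressure force has range $\eps_p$, and its attractive force, of size $|x|^{1-\vartheta}$, is cut off at distance $\eps_k$. Propagation of chaos was known for logarithmic $\eps_p$. For fixed viscosity, every integer exponent $m\ge2$ and every linearly stable mollifier, we prove it for $\eps_p=N^{-\beta_p}$ and $\eps_k=N^{-\beta_k}$ with arbitrary $0<\beta_p<1/d$ and $0<\beta_k<1/(\vartheta-2)$. All trajectories and the mollified empirical density converge uniformly at an explicit algebraic rate, and the marginals converge in $L^1$. For the density, the range of $\beta_p$ is optimal, and so is the exponent of the rate when $\beta_k=\beta_p\ge1/(d+2)$. Non-integer $m>3$ are covered in a smaller algebraic range. The proof uses no gradient flow structure. Its main tool is a decay estimate, valid at every order of perturbation theory, for functionals that are odd under spatial reflection.
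\end{abstract}

\maketitle

\section{Introduction}

Interacting particle systems give a microscopic meaning to nonlinear transport and diffusion equations. Local nonlinearities arise from \emph{moderate} interactions. Their range $\eps$ tends to zero as the number $N$ of particles grows, while each particle keeps a diverging number $N\eps^d$ of neighbours. This paper concerns the derivation, from such a system, of the degenerate Keller-Segel model
\begin{equation}\label{KS}
\partial_tu=-\nabla\cdot(u\,K*u)+\nabla\cdot(u\nabla p(u)),\qquad K(x)=C_{d,\vartheta}\frac{x}{|x|^\vartheta},\quad \frac d2+1\le\vartheta\le d,
\end{equation}
on $\R^d$, $d\ge3$. The main example is $p(u)=\frac m{m-1}u^{m-1}$, and $\vartheta=d$ is the Newtonian case. The real constant $C_{d,\vartheta}$ may have either sign or vanish.

For $K=0$ and $m=2$ the subject goes back to Oelschl\"ager. He treated noisy particles when $N\eps^{d+2}\to\infty$ \cite{O85} and deterministic particles in the whole moderate regime \cite{O90}; see \cite{CHH} for convergence in relative entropy. For a nonlinear dependence on the mollified density, the classical results need logarithmic $\eps$ \cite{JM,FP}. Algebraic scalings have been reached for singular forces with linear diffusion \cite{ORT,CGH}, and for some density dependent coefficients that do not contain the gradient of the pressure \cite{BC,BM}. Very recently Kim and Park \cite{KP} covered the whole regime $N\eps^d\to\infty$, for all real $m\ge2$, for particles with drift $-\nabla V^\eps*p(V^\eps*\mu^N)$ in a regular external potential. That system is a gradient flow, and their proof is a modulated free energy estimate. It controls the time marginals in an averaged sense and does not include a singular interaction. For $m\neq2$ their system differs from the one below.

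Let $V\ge0$ be a radial Schwartz function with integral one, and let $V^\eps=\eps^{-d}V(\cdot/\eps)$. Let $K^{\eps_k}$ be either $K*V^{\eps_k}$ or $(K\mathbb I_{|x|\ge\eps_k})*V^{\eps_k}$. Chen, Gvozdik and Li \cite{I,II} introduced the system
\begin{equation}\label{PS}
dX^i_t=K^{\eps_k}*\mu^N_t(X^i_t)\,dt-\nabla\big[p(V^{\eps_p}*\mu_t^N)\big](X_t^i)\,dt+\sqrt{2\sigma}\,dB^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}.
\end{equation}
Here $\sigma>0$, the $B^i$ are independent Brownian motions, and the $X_0^i$ are i.i.d.\ with density $u_0^\sigma\in C_0^\infty(\R^d)$ and independent of the $B^i$. They also modify $p$ above a diverging level. This makes no difference here, because the mollified density will be shown to stay bounded. The limiting particle system and its Fokker-Planck equation are
\begin{gather}
d\hat X^i_t=\big(K*u^\sigma-\nabla p(u^\sigma)\big)(t,\hat X_t^i)\,dt+\sqrt{2\sigma}\,dB_t^i,\qquad \hat X_0^i=X_0^i,\label{LS}\\
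\partial_tu^\sigma=\sigma\Delta u^\sigma-\nabla\cdot(u^\sigma K*u^\sigma)+\nabla\cdot(u^\sigma\nabla p(u^\sigma)),\qquad u^\sigma(0)=u_0^\sigma.\label{PDE}
\end{gather}
For $m=2$ or $m\ge3$, the main theorem of \cite{II} shows that $X^i-\hat X^i$ is at most $\eps_p^{1/2}$ with probability $1-C\eps_p^{1/2}$, in the scaling
\begin{equation}\label{old}
\eps_p\ge(\ln N)^{-\frac1{2+d(2+|m-3|)}},\qquad \eps_k\ge N^{-\beta_k},\quad \beta_k<\frac1{2(\vartheta+1)}.
\end{equation}
We know of no result for \eqref{PS} with algebraic $\eps_p$ when $m\ne2$ or $K\neq0$.

\begin{assumption}\label{ass}
(i) $p\in C^\gamma_{\rm loc}([0,\infty))$ for some $\gamma\in(2,\infty]$, in the H\"older sense if $\gamma$ is not an integer.

(ii) Problem \eqref{PDE} has a solution $u^\sigma\in L^\infty(0,T;W^{2,\infty}(\R^d))$ consisting of probability densities.

(iii) There is $\sigma_0>0$ such that $\sigma+rp'(r)\hat V(\zeta)\ge\sigma_0$ for all $0\le r\le\|u^\sigma\|_\infty$ and $\zeta\in\R^d$, where $\hat V(\zeta)=\int e^{-ix\cdot\zeta}V(x)\,dx$.
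\end{assumption}

Condition (ii) is weaker than the regularity assumed in \cite{II}. For the Newtonian attraction and the power law it follows by embedding from \cite[Theorem 1]{I}, which gives $u^\sigma\in L^q(0,T;W^{3,q})\cap W^{1,q}(0,T;L^q)$ for all $1<q<\infty$. Under (i) and (ii) the drift in \eqref{LS} is bounded and Lipschitz, and $u^\sigma$ is the density of $\hat X^i$; see \cite[Section 2]{II}. Condition (iii) is not assumed in \cite{II}. It expresses the linear stability of constant states for the mollified equation. If $p'\ge0$, it holds for every $\sigma>0$ when $\hat V\ge0$, for instance when $V$ is Gaussian or a convolution square.

Throughout the paper
\[
\eps_p=N^{-\beta_p},\qquad\eps_k=N^{-\beta_k},\qquad
\alpha=\min\Big\{\beta_p,\ \beta_k,\ \frac{1-d\beta_p}2,\ 1-(\vartheta-2)\beta_k\Big\},
\]
with $\beta_p,\beta_k>0$. Our main result is the following.

\begin{theorem}\label{main}
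Let Assumption \ref{ass} hold, and set
\[
\mathcal E_1=\sup_{t\le T}\|V^{\eps_p}*\mu_t^N-u^\sigma(t)\|_{L^\infty(\R^d)},\qquad \mathcal E_2=\max_{i\le N}\sup_{t\le T}|X_t^i-\hat X_t^i|.
\]
For all $\eta,D>0$ the following bounds hold when $N$ is large enough.
\begin{enumerate}
\item[(a)] If $\gamma=\infty$, which includes every integer $m\ge2$, and if $\beta_p<\frac1d$ and $\beta_k<\frac1{\vartheta-2}$, then
\[
\mathbb P\big(\mathcal E_1+\mathcal E_2>N^{-\alpha+\eta}\big)\le N^{-D}.
\]
\item[(b)] If $\gamma<\infty$ and $\alpha>\frac{\beta_p}{\gamma-1}$, then
\[
\mathbb P\big(\mathcal E_1+N^{-\frac{\beta_p}{\gamma-1}}\mathcal E_2>N^{-\alpha+\eta}\big)\le N^{-D}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For the Newtonian force in $\R^3$, part (a) replaces \eqref{old} by $\beta_p<\frac13$ and $\beta_k<1$. Part (b) applies to non-integer $m>3$ with $\gamma=m-1$. For $\beta_k=\beta_p$ its condition is $\beta_p<(d+\frac2{m-2})^{-1}$. For the power law all drifts are bounded by a power of $N$, so the bounds on $\mathcal E_1$ and $\mathcal E_2$ also hold for every moment.
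\end{remark}

\begin{remark}[Optimality]
Let $u_0^\sigma(x)>0$. For $\beta_p<1/d$, the central limit theorem shows that $V^{\eps_p}*\mu_0^N(x)$ fluctuates on the scale $(N\eps_p^d)^{-1/2}$. So the exponent for $\mathcal E_1$ is optimal whenever $\alpha=(1-d\beta_p)/2$, for example if $\beta_k=\beta_p\ge1/(d+2)$. For $\beta_p=1/d$ the same variable has a nondegenerate compound Poisson limit. For $\beta_p>1/d$ a single particle forces $\mathcal E_1\to\infty$. At $\beta_k=1/(\vartheta-2)$ the potential well of a single pair becomes as deep as the temperature $\sigma$. We do not prove that convergence fails beyond this value.
\end{remark}

\begin{corollary}[Propagation of chaos in the strong sense]\label{strong}
In both cases of Theorem \ref{main}, the density $u_{N,l}(t)$ of $(X^1_t,\dots,X^l_t)$ satisfies, for all $l\in\mathbb N$ and $\eta>0$,
\[
\sup_{t\le T}\|u_{N,l}(t)-u^\sigma(t)^{\otimes l}\|_{L^1(\R^{dl})}\le C(l,\eta)N^{-\alpha+\eta}.
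\]
\end{corollary}

\begin{corollary}[The degenerate limit]\label{deg}
Let $K$ be the Newtonian attraction, $m\ge2$ an integer, $\hat V\ge0$, $\beta_p<1/d$ and $\beta_k<1/(d-2)$. Let $u_0$ be a bounded probability density, approximated by $u_0^\sigma$ as in \cite{I}. Then there are a weak solution $u$ of \eqref{KS} with datum $u_0$ and a sequence $\sigma=\sigma_N\to0$ such that $V^{\eps_p}*\mu^N\to u$ in $L^{2m}((0,T)\times\R^d)$ in probability.
\end{corollary}

\begin{remark}[What remains open]
One would like (a) for all real $m>1$. The only obstruction in our proof of Theorem \ref{main} is the limited smoothness of $r^{m-1}$ at $r=0$. Part (a) does apply to a law regularized at vacuum, such as $p(r+\lambda)$ with fixed $\lambda>0$, whenever (ii) and (iii) hold for that law. We do not treat a sub-polynomial growth of $N\eps_p^d$, and Corollary \ref{deg} gives no rate for $\sigma_N$.
\end{remark}

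The pressure force on a particle fluctuates by $(N\eps_p^{d+2})^{-1/2}$, which diverges when $\beta_p>1/(d+2)$. In this range the drift of \eqref{PS} is close to that of \eqref{LS} only after averaging in time. For $m\neq2$ the pressure force does not conserve momentum, and we have neither a free energy nor an explicit invariant measure. What remains is the symmetry $x\mapsto-x$. We freeze the background density and show that, at every order of perturbation theory, the semigroup makes a local odd functional decay like $t^{-1/2}$. Integrating this decay gives a corrector, which shows that the nonlinear part of the flux is small on average. A duality argument for the linearized equation then closes a stopping time argument.

Several ingredients are borrowed. Stopped processes are used for this model in \cite{II}, following \cite{LP}. Correctors for additive functionals go back to \cite{KV}, and expansions of the mean-field semigroup in $1/N$ appear in \cite{CST}. Our induction on the order resembles the flow equation method \cite{Duch}. Removing the drift of finitely many particles is the partial Girsanov transform of \cite{JTT}, and the notation $\prec$ comes from \cite{EKY}.

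The rest of the paper has five sections. Section \ref{s2} introduces the stopping time and contains the estimates at the scale of the interaction. Section \ref{s3} proves the decay of odd functionals, and Section \ref{s4} applies it to time averages of the drift. Theorem \ref{main} is proved in Section \ref{s5} and the corollaries in Section \ref{s6}.

\section{The Rescaled Particle Model}\label{s2}

In this section we pass to microscopic variables and control the particles on time intervals of unit length. Part (a) of Theorem \ref{main} follows from part (b) with large $\gamma$. We therefore assume $\gamma<\infty$, and extend $p$ to a $C^\gamma_{\rm loc}$ function on $\R$. Put
\[
\eps=\eps_p,\qquad n=N\eps^d,\qquad\omega=(N\eps_k^{\vartheta-2})^{-1},\qquad \delta_N=N^{-\alpha}=\max\{\eps,\eps_k,n^{-1/2},\omega\}.
\]
Fix a small $c>0$ and define
\begin{equation}\label{par}
\delta=N^c\delta_N,\qquad h^{\gamma-1}=N^{-c}\eps,\qquad L=h/\eps .
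\end{equation}
Since $\alpha>\beta_p/(\gamma-1)$, we have $\eps\le\delta\le N^{-c}h$ for small $c$. We also write $T_\eps=T/\eps^2$, $\ell_t=\sqrt{1+t}$, $\la y\ra=\sqrt{1+|y|^2}$ and $Q_z=z+[0,1)^d$.

We write $A\prec A'$, or $A=O_\prec(A')$, if for all $\eta,D>0$ we have $\mathbb P(|A|>N^\eta A')\le N^{-D}$ for large $N$, uniformly in all parameters. A quantity is \emph{negligible} if it is $\prec N^{-D}$ for all $D$. An event holds with high probability (w.h.p.) if the probability of its complement is negligible. Three standard rules will be used.
\begin{itemize}
\item Polynomially many bounds hold simultaneously.
\item If $A'$ is deterministic and $|A|\le N^CA'$, a bound $A\prec A'$ may be integrated over a parameter. This follows from Minkowski's inequality for high moments.
\item If $A'$ is deterministic, a continuous martingale starting at $0$ with quadratic variation $\prec A'^2$ has supremum $\prec A'$.
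\end{itemize}

Let $\chi_1$ be a radial Schwartz function with $0\le\hat\chi_1\le1$, $\hat\chi_1=1$ on $B_1$ and $\hat\chi_1=0$ outside $B_2$. Let $\chi_\Lambda=\Lambda^d\chi_1(\Lambda\,\cdot)$. Every Schwartz seminorm of $V-\chi_\Lambda*V$ is $O(\Lambda^{-q})$ for all $q$. So we can fix $\Lambda=N^{o(1)}$ with $\Lambda\ge\ln N$ such that, for
\[
\chi=\chi_\Lambda,\qquad W=\chi*V,
\]
all these seminorms of $V-W$ are negligible. The same holds for $G_1-\chi*G_1$, where $G_t$ is the kernel of $e^{t\sigma\Delta}$.

A function is \emph{band-limited} if its Fourier transform is supported in a ball of deterministic radius $N^{o(1)}$. For $R\ge1$ and $f$ on $(\R^d)^k$, we write $f\prec_RM$ if $f$ is a band-limited Schwartz function and
\[
\|f\|_{R,q}:=\int\la y/R\ra^q|f(y)|\,dy\prec M\qquad\text{for every }q.
\]
A band-limited $f$ is unchanged by convolution, in any variable, with $\chi_{\Lambda'}$ for a suitable $\Lambda'=N^{o(1)}$. This gives the Bernstein inequalities
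\begin{equation}\label{bern}
\|\nabla f\|_{R,q}+\sum_{z\in\mathbb Z^d}\int\sup_{y_1\in Q_z}\la y/R\ra^q|f(y)|\,dy_2\cdots dy_k\prec\|f\|_{R,q}.
\end{equation}
For functions on $\R^d$ we set $\|f\|_*=\sum_z\sup_{Q_z}|f|$.

\begin{lemma}\label{heat}
Let $\kappa=rp'(r)$ with $0\le r\le\|u^\sigma\|_\infty$, and let $S_t=\exp\big(t(\sigma\Delta+\kappa\Delta W*)\big)$. If $\psi\prec_11$, then for all $j,q$,
\[
|\nabla^jS_t\psi(y)|\prec\ell_t^{-d-j}\la y/\ell_t\ra^{-q}.
\]
\end{lemma}

\begin{proof}
Since $\hat W=\hat\chi\hat V$ and $0\le\hat\chi\le1$, we have $\sigma+\kappa\hat W\ge\sigma_0$. The derivatives of $\hat W$ are bounded and those of $\hat\psi$ are $\prec1$. Hence all Schwartz seminorms of
\[
\zeta\mapsto\exp\big(-t\ell_t^{-2}|\zeta|^2(\sigma+\kappa\hat W(\zeta/\ell_t))\big)\,\hat\psi(\zeta/\ell_t)
\]
are $\prec1$. For $t\ge1$ this follows from the Gaussian decay, and for $t\le1$ from the support of $\hat\psi$. Fourier inversion gives the claim.
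\end{proof}

For $0\le t\le T_\eps$ define
\[
Y^i_t=\eps^{-1}X^i_{\eps^2t},\qquad\mu_t=\frac1n\sum_j\delta_{Y^j_t},\qquad u_t(y)=u^\sigma(\eps^2t,\eps y),\qquad w_t=\mu_t-u_t .
\]
Then $dY^i=b^i\,dt+\sqrt{2\sigma}\,dB^i$, with rescaled drifts $b^i$ and rescaled Brownian motions. Moreover
\[
\partial_tu=\sigma\Delta u-\nabla\cdot(u\bar b),\qquad\bar b=-\nabla p(u)+\cK u,\qquad\cK f:=\eps^{d+2-\vartheta}K*f.
\]
Splitting $K$ into an integrable part and a smooth bounded part, and using Assumption \ref{ass}, we get
\begin{equation}\label{ureg}
\begin{gathered}
\|\cK f\|_\infty\le C\eps(\|f\|_\infty+\eps^d\|f\|_1),\qquad |\nabla u|+|\bar b|\le C\eps,\\
|\nabla^2u|+|\partial_tu|+|\nabla\cK u|+|\nabla\bar b|\le C\eps^2.
\end{gathered}
\end{equation}
For deterministic band-limited $\phi$, Bernstein's inequality for independent variables gives
\begin{equation}\label{init}
\la w_0,\phi\ra\prec n^{-1/2}\|\phi\|_2+n^{-1}\|\phi\|_\infty\prec\delta_N\|\phi\|_1 .
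\end{equation}

Let $\tau$ be the first time in $[0,T_\eps]$ at which one of the following inequalities fails, with $\tau=T_\eps$ if there is none:
\begin{gather}
\|\chi*w_t\|_\infty<\delta,\tag{S1}\label{S1}\\
\max_i\int_{(t-1)_+}^t|b^i_r|^2\,dr<1,\tag{S2}\label{S2}\\
\max_i\sup_{(t-L^2)_+\le s\le t}\Big|\int_s^t\big(b^i_r-\bar b_r(Y^i_r)\big)\,dr\Big|<hL.\tag{S3}\label{S3}
\end{gather}
By \eqref{init} on a fine grid, $\tau>0$ w.h.p. Until the end of the proof of Proposition \ref{dens} we work on this event and consider only times up to $\tau$. Time integrals are stopped at $\tau$, and a bound at a fixed time $t$ is asserted on $\{t\le\tau\}$.

We record three consequences of the stopping. First, test \eqref{S1} against $\nabla^jV$, and against a fixed Schwartz function that majorizes $\mathbb I_{Q_0}$ and has compactly supported Fourier transform. This gives
\begin{equation}\label{count}
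\|\nabla^jW*w_t\|_\infty\le C_j\delta,\qquad\sup_{z\in\R^d}\mu_t(Q_z)\le C.
\end{equation}
Second, by \eqref{S2}, \eqref{S3} and the Brownian modulus of continuity, simultaneously for all $i,s,t$,
\begin{equation}\label{disp}
|Y^i_t-Y^i_s|\prec|t-s|^{1/3}\ \text{ if }|t-s|\le1,\qquad|Y^i_t-Y_s^i|\prec L\ \text{ if }|t-s|\le L^2.
\end{equation}
Third, summing \eqref{S3} over $O(h^{-2})$ intervals bounds the total drift by $C/\eps$. So w.h.p.\ all particles stay in the ball $\mathcal B=\{\eps|y|\le\ln N\}$. Outside $\mathcal B$ the function $u$ is negligible in $L^1\cap L^\infty$, because $\hat X^i$ has bounded drift and $u$ is Lipschitz. In particular $\eps^d\|\chi*w\|_1\prec\delta$, and hence
\begin{equation}\label{Kw}
\sup_t\|\cK(\chi*w_t)\|_\infty\prec\eps\delta .
\end{equation}
By \eqref{disp} and this confinement, a bound for $\psi*w_t(x)$ at fixed $(t,x)$, with $\psi\prec_11$, extends to the supremum over $(t,x)$ by means of a grid of mesh $N^{-C}$.

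Close encounters are measured by
\[
g^i_t=\sum_{j\neq i}g(Y^j_t-Y^i_t),\qquad g(y)=\frac{\eps^{d+2-\vartheta}}n(|y|+\rho)^{1-\vartheta}\,\mathbb I_{|y|\le1},\qquad\rho=\frac{\eps_k}\eps .
\]

\begin{lemma}\label{drift}
Simultaneously for all $i$ and $t$,
\begin{equation}\label{dec}
b^i-\bar b(Y^i)=\big(-\nabla[p(W*\mu)-p(W*u)]+\cK(\chi*w)\big)(Y^i)+O_\prec(\eps\delta_N+g^i).
\end{equation}
In particular $|b^i|\prec\delta+g^i$.
\end{lemma}

\begin{proof}
Replacing $V$ by $W$ in the pressure has a negligible effect. By \eqref{ureg},
\[
\bar b=-\nabla p(W*u)+\cK(\chi*u)+O(\eps^2).
\]
It remains to compare, in the original variables, $K^{\eps_k}$ with $K*\chi_{\Lambda/\eps}$. Each of these is a regularization $K_a$ of $K$ at a scale $a\le\delta_N$, and it satisfies
\[
K_a(0)=0,\qquad|K_a(x)|\le C(|x|+a)^{1-\vartheta},\qquad|K_a(x)-K(x)|\le Ca|x|^{-\vartheta}.
\]
By \eqref{count}, the particles at distance between $\eps$ and $2\ln N$ from $X^i$ contribute to the difference of the two forces at most
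\[
C\delta_N\int_{\eps\le|x|\le2\ln N}|x|^{-\vartheta}dx\prec\delta_N.
\]
The particles within distance $\eps$ contribute $O(g^i/\eps)$ through $K^{\eps_k}$, and $O_\prec(\eps^{d+1-\vartheta})=O_\prec(\eps)$ through the other kernel. Multiplying by $\eps$ gives \eqref{dec}. The last claim follows from \eqref{ureg}, \eqref{count} and \eqref{Kw}.
\end{proof}

\begin{lemma}\label{near}
If $|I|\le1$, then $\|g^i\|_{L^2(I)}\prec\eps^2+\omega$. For any interval $I\subset[0,T_\eps]$, any $z\in\mathbb Z^d$, and either $o_t\equiv0$ or $o_t=Y^i_t$,
\begin{equation}\label{nearsum}
\int_Ig_t^i\,dt+\int_I\frac1n\sum_j\mathbb I_{Q_z}(Y^j_t-o_t)\,g^j_t\,dt\prec\eps^2(1+|I|)+\omega\le C\delta_N\ell_{|I|}.
\end{equation}
By confinement, this holds simultaneously for all $z$.
\end{lemma}

\begin{proof}
\step{Step 1 Comparison with free particles.}
Switch off all drifts after $\tau$. Let $I_l=[l,l+1]$ with $l\in\mathbb N_0$. For $l\ge1$, let $\E_l$ be the conditional expectation given the past at time $l-1$, on $\{\tau>l-1\}$. Let $\E_0=\E$. Let $\E_l^\circ$ be the corresponding expectation when the particles move as independent Brownian motions from time $(l-1)_+$ on. Under $\E_l^\circ$ the densities of the $Y^j_t$, $t\in I_l$, add up to at most $Cn$. This follows from \eqref{count} if $l\ge1$, and from the boundedness of $u_0^\sigma$ if $l=0$.

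Let $0\le\Xi\le N^C$ depend on a bounded number of paths on $I_l$. Remove the drifts of these particles only, by Girsanov's theorem. By \eqref{S2}, the density $\mathcal D$ of the original measure with respect to the new one has bounded moments of all orders. Splitting according to whether $\mathcal D\le N^\eta$ gives
\begin{equation}\label{transfer}
\E_l\Xi\le N^\eta\E_l^\circ\Xi+N^{-D}.
\end{equation}
By linearity, \eqref{transfer} extends to sums of polynomially many such $\Xi$.

\step{Step 2 Unit intervals.}
Since $2(\vartheta-1)\ge d$ and $\vartheta\le d$,
\[
\|g\|_\infty\le\frac\omega\rho,\qquad\|g\|_2^2\prec\omega^2\rho^{d-2},\qquad n\|g\|_1\le C\eps^2,\qquad n\|g\|_2^2\prec\omega\eps^2\eps_k^{d-\vartheta}\le\omega\eps^2.
\]
Under $\E^\circ_l$, condition on the path $Y^i$. The functions $f_j=g(Y^j-Y^i)\in L^2(I_l)$, $j\ne i$, are then independent, and
\[
\Big\|\sum_j\E_l^\circ f_j\Big\|\le C\eps^2,\qquad\sum_j\E_l^\circ\|f_j\|^2\prec\omega\eps^2.
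\]
Because $d\ge3$,
\[
\int_0^1\|G_t*g^2\|_\infty\,dt\prec\frac{\omega^2}{\rho^2}\int_0^\infty\min\{1,\rho^dt^{-d/2}\}\,dt\le C\omega^2.
\]
Ordering the times and using the Markov property, we obtain $\E_l^\circ\|f_j\|^{2q}\prec\omega^{2q-2}\E_l^\circ\|f_j\|^2$ for every integer $q\ge1$. Rosenthal's inequality in Hilbert space \cite{Pin} now gives
\begin{align*}
\E_l^\circ\Big\|\sum_jf_j\Big\|^{2q}&\le C_q\Big[\Big\|\sum_j\E_l^\circ f_j\Big\|^{2q}+\Big(\sum_j\E_l^\circ\|f_j\|^2\Big)^q+\sum_j\E_l^\circ\|f_j\|^{2q}\Big]\\
&\prec(\eps^2+\omega)^{2q}.
\end{align*}
When $\|g^i\|_{L^2(I_l)}^{2q}$ is expanded, each term is nonnegative and involves at most $2q+1$ paths. So \eqref{transfer} and Markov's inequality prove the first claim.

\step{Step 3 Long intervals.}
Let $Z_l$ be the left-hand side of \eqref{nearsum} for $I=I_l$. By \eqref{count} and \eqref{disp}, only $O_\prec(n)$ indices $j$ contribute to it. Hence $Z_l\prec\eps^2+\omega$ by Step 2.

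Next, $\E_l^\circ g_t^i\le C\eps^2$. Expand the second integrand as a sum over pairs $(j,j')$. The pairs containing $i$ contribute at most $2g^i_t/n$. For the other pairs, integrating first over $Y^{j'}_t$ and then over $Y^j_t$ bounds the expectation of the sum by $C\eps^2$. Thus $\E_lZ_l\prec\eps^2$ by \eqref{transfer}. With $A=N^\eta(\eps^2+\omega)$ we obtain
\[
\E_l\exp\big((Z_l\wedge A)/A\big)\le\exp(2N^\eta\eps^2/A).
\]
The variable $Z_l$ is determined at time $l+1$, so this bound can be iterated along even $l$ and along odd $l\ge1$. Markov's inequality then gives \eqref{nearsum}. The last inequality there uses $\eps\sqrt{|I|}\le\sqrt T$.
\end{proof}

The next lemma extends \eqref{S1} to frequencies above $\Lambda$.

\begin{lemma}\label{high}
If $\psi\prec_11$, then $\sup_t\|\psi*w_t\|_\infty\prec\delta$. Consequently, for a band-limited $f$ and a function $A$ with $|A|+\eps^{-1}|\nabla A|\le A_0$, both possibly random,
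\begin{equation}\label{prod}
\la w_t,f\ra\prec\delta\|f\|_1,\qquad\la w_t,Af\ra\prec\delta A_0\|f\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s=(t-1)_+$ and $\phi_r=G_{t-r}*\psi(x-\cdot)$. By It\^o's formula,
\[
\psi*w_t(x)=\la w_s,\phi_s\ra+\int_s^t\Big(\frac1n\sum_jb^j\cdot\nabla\phi_r(Y^j)-\la u,\bar b\cdot\nabla\phi_r\ra\Big)dr+\text{martingale}.
\]
Lemma \ref{heat} with $\kappa=0$ gives $\|\sup_r|\nabla\phi_r|\|_*\prec1$. So the integral is $\prec\delta$ by Lemmas \ref{drift} and \ref{near}, and the martingale has quadratic variation $\prec1/n$. The first term is $\prec\delta$. This follows from \eqref{init} if $s=0$, and otherwise from \eqref{S1}, since $G_1-\chi*G_1$ is negligible.

The first bound in \eqref{prod} follows from $f=f*\chi_{\Lambda'}$. For the second, $(\chi*A)f$ is band-limited, $|A-\chi*A|\le CA_0\eps$, and $\int|f|\,d|w|\le C\|f\|_*\prec\|f\|_1$.
\end{proof}

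\section{Decay of Odd Functionals}\label{s3}

This section is deterministic. Fix $\bar u\in[0,\|u^\sigma\|_\infty]$ and put $\kappa=\bar up'(\bar u)$. Let $\bar p$ be the Taylor polynomial of degree $\lfloor\gamma\rfloor$ of $z\mapsto p(\bar u+z)$. All estimates are uniform in $\bar u$.

We use three fields $v,w,\pi$. Later they will be $u-\bar u$, $\mu-u$ and the tagged particle $\frac1n\delta_{Y^i}$. A \emph{monomial} is an expression
\[
F=n^{-l}\la f,\xi_1\otimes\dots\otimes\xi_k\ra,\qquad\xi_j\in\{v,w,\pi\},\quad k,l\ge0,
\]
with a band-limited Schwartz kernel $f$ on $(\R^d)^k$. Here $n^{-1}$ is a formal symbol and is not part of the kernel. Kernels may be symmetrized in the variables of equal fields, which increases none of the norms below. The \emph{order} of $F$ is $k+3l$. Its \emph{weight} is $2l$ plus the number of factors $w$.

A \emph{series} is a formal sum with finitely many monomials of each order. For a series $F$, the notation $F\prec_RM$ means that each kernel is $\prec_RM$, with constants depending on the order. The notation $\partial F\prec_RM$ means the same for the gradient of each kernel in any one of its $k$ variables. The translate $\Tr_xF$ has the kernels $f(y_1-x,\dots,y_k-x)$. We call $F$ \emph{odd} if all its kernels satisfy $f(-y)=-f(y)$.

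Put $\mathcal J(v)=(\bar u+v)\nabla\bar p(W*v)$ and
\begin{gather*}
\mathcal A^v=\mathcal A^w=\sigma\Delta+\kappa\Delta W*,\qquad\mathcal A^\pi=\sigma\Delta,\qquad J^\pi=\pi\nabla\bar p(W*(v+w)),\\
J^v=\mathcal J(v)-\kappa\nabla W*v,\qquad J^w=\mathcal J(v+w)-\mathcal J(v)-\kappa\nabla W*w.
\end{gather*}
Every term of $J^\xi$ has degree at least two and contains exactly one derivative of $W$. Let
\[
C^{ww}=\bar u+v+w,\qquad C^{w\pi}=C^{\pi w}=C^{\pi\pi}=\pi,
\]
and let the other $C^{\xi\xi'}$ vanish. Writing $D_\xi F(z)$ for the functional derivative, we define
\begin{align*}
\cL F&=\sum_\xi\la\mathcal A^\xi\xi+\nabla\cdot J^\xi,D_\xi F\ra+\frac\sigma n\sum_{\xi,\xi'}\int\nabla_z\cdot\nabla_{z'}D_\xi D_{\xi'}F(z,z')\big|_{z'=z}\,C^{\xi\xi'}(dz),\\
\Gamma(F,H)&=\sigma\sum_{\xi,\xi'}\int\nabla D_\xi F(z)\cdot\nabla D_{\xi'}H(z)\,C^{\xi\xi'}(dz).
\end{align*}
By It\^o's formula, $\cL$ is the generator of the three fields when $\partial_tv=\sigma\Delta v+\nabla\cdot\mathcal J(v)$ and all particles have drift $-\nabla\bar p(W*(v+w))$. It satisfies
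\begin{equation}\label{leib}
\cL(FH)=F\cL H+H\cL F+\tfrac2n\Gamma(F,H).
\end{equation}
The operator $\cL$ commutes with translations and, since $W$ is even, with the reflection $y\mapsto-y$. It preserves the degree in $\pi$ and does not decrease the weight.

Write $\cL=\cL_0+\cL'$, where $\cL_0$ consists of the terms with $\mathcal A^\xi$. Then $\cL_0$ preserves the order, and $e^{t\cL_0}$ acts on each variable of a kernel by $S_t$ or $e^{t\sigma\Delta}$. The operator $\cL'$ raises the order by at least one, and by \eqref{bern} it preserves the relation $\prec_RM$. Iterating Duhamel's formula therefore defines $P_t=e^{t\cL}$ on series, with finitely many terms in each order. We have $\partial_tP_t=\cL P_t=P_t\cL$, and $P_t$ inherits the properties listed after \eqref{leib}.

\begin{proposition}\label{decay}
Let $F$ be an odd monomial with $F\prec_RM$. Then for $0\le t\le T_\eps$,
\begin{equation}\label{decayest}
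P_tF\prec_{R+\ell_t}\frac{MR}{R+\ell_t},\qquad\partial P_tF\prec_{R+\ell_t}\frac{MR}{(R+\ell_t)\,\ell_t}.
\end{equation}
\end{proposition}

\begin{proof}
For $\psi=\chi_{\Lambda'}$ with any $\Lambda'=N^{o(1)}$, let
\[
U^\xi_t(x)=P_t\la\psi(\cdot-x),\xi\ra=\Tr_xU_t^\xi(0).
\]
We prove \eqref{decayest} together with
\begin{equation}\label{Uest}
\nabla_x^a\partial^bU_t^\xi(x)\big|_{x=0}\prec_{\ell_t}\ell_t^{-a-b},\qquad a,b\in\{0,1\}.
\end{equation}
Let $(A_j)$ and $(B_j)$ be the statements \eqref{decayest} and \eqref{Uest}, respectively, for the part of $P_t$ that raises the order by at most $j$. The statement $(A_{-1})$ is empty. We show that $(A_{j-1})$ implies $(B_j)$, and that these two imply $(A_j)$. Logarithms of $\ell_t$ are absorbed by $\prec$.

\step{Step 1 Proof of $(B_j)$.}
Let $\mathbf J=\la\chi_{2\Lambda'},J^\xi\ra$. Each component of this vector is an odd polynomial, is $\prec_11$, and contains only monomials of order at least two. Take $\kappa=0$ in $S_t$ if $\xi=\pi$. Differentiating $P_r\la S_{t-r}\psi(\cdot-x),\xi\ra$ in $r$ gives
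\[
U^\xi_t(x)=\la S_t\psi(\cdot-x),\xi\ra-\int_0^t\!\!\int\nabla S_{t-r}\psi(y-x)\cdot\Tr_yP_r\mathbf J\,dy\,dr .
\]
The terms of order at most $j+1$ involve only the part of $P_r$ covered by $(A_{j-1})$. For them $\partial^bP_r\mathbf J\prec_{\ell_r}\ell_r^{-1-b}$. The derivative $\nabla_x$ falls on $S_{t-r}\psi$. By Lemma \ref{heat} and Young's inequality, the left-hand side of \eqref{Uest} has weighted norms
\[
\prec\ell_t^{-a-b}+\int_0^t\ell_{t-r}^{-1-a}\,\ell_r^{-1-b}\,dr\prec\ell_t^{-a-b}.
\]

\step{Step 2 An identity for $P_tF$.}
We may assume $F=\la f,\xi_1\otimes\dots\otimes\xi_k\ra$. We may also assume $k\ge1$, since odd constants vanish. Choose $\Lambda'$ such that the Fourier support of $f$ lies in the ball of radius $\Lambda'$. For $x=(x_1,\dots,x_k)$ put
\begin{align*}
\Pi_r(x)&=\prod_{i=1}^kU_r^{\xi_i}(x_i),\\
\Pi'_r(x)&=\frac2n\sum_{i<i'}\Gamma\big(U_r^{\xi_i}(x_i),U_r^{\xi_{i'}}(x_{i'})\big)\prod_{i''\ne i,i'}U_r^{\xi_{i''}}(x_{i''}).
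\end{align*}
Let $F_r=\int f\,\Pi_r\,dx$ and $H_r=\int f\,\Pi'_r\,dx$. Then $F_0=F$. Since $\partial_rU_r^\xi=\cL U_r^\xi$, formula \eqref{leib} gives $(\cL-\partial_r)F_r=H_r$. Differentiating $P_{t-r}F_r$ in $r$, we find
\begin{equation}\label{ident}
P_tF=F_t+\int_0^tP_{t-r}H_r\,dr .
\end{equation}
Reflection maps $U_r^\xi(x)$ to $U_r^\xi(-x)$, so $H_r$ is odd. The form $\Gamma$ lowers the order by at most two and the factor $1/n$ raises it by three. Hence all terms of $H_r$ have order at least $k+1$. The terms of \eqref{ident} of order at most $k+j$ therefore involve only the parts of $U$ and $P$ covered by $(B_j)$ and $(A_{j-1})$.

\step{Step 3 Proof of $(A_j)$.}
A kernel of $\Gamma(F',F'')$ is a product $\nabla_zf'(z,y')\cdot\nabla_zf''(z,y'')$ of gradients of kernels, possibly integrated in $z$. Take the supremum over $z$ in the second factor and use \eqref{bern}. The weighted norms of this kernel are then $\prec$ the product of those of $\partial F'$ and $\partial F''$. With $R'=R+\ell_r$ and $a,b\in\{0,1\}$, statement $(B_j)$ therefore gives, for each kernel,
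\[
\|\nabla_x^a\partial^b\Pi_r(x)\|_{R',q}\prec\ell_r^{-a-b}\la x/R'\ra^q,\qquad\|\nabla_x^a\Pi'_r(x)\|_{R',q}\prec\ell_r^{-a-2}\la x/R'\ra^q.
\]
Since $f$ is odd, $\int f=0$. We may thus replace $\Pi_r(x)$ by $\Pi_r(x)-\Pi_r(0)$ in $F_r$, and likewise in $H_r$. By the mean value theorem this gains a factor $R/\ell_r$, which we use when $\ell_r\ge R$. Hence
\[
\partial^bF_r\prec_{R+\ell_r}\frac{MR}{R+\ell_r}\,\ell_r^{-b},\qquad H_r\prec_{R+\ell_r}\frac{MR}{R+\ell_r}\,\ell_r^{-2}.
\]
Apply $(A_{j-1})$ to the odd monomials of $H_r$, with $R+\ell_r$ in place of $R$. Since $R+\ell_r+\ell_{t-r}$ is comparable to $R+\ell_t$, we get
\[
\partial^bP_{t-r}H_r\prec_{R+\ell_t}\frac{MR}{R+\ell_t}\,\ell_r^{-2}\ell_{t-r}^{-b}.
\]
Finally $\int_0^t\ell_r^{-2}\ell_{t-r}^{-b}\,dr\prec\ell_t^{-b}$. So \eqref{ident} yields $(A_j)$.
\end{proof}

\section{Time Averages of the Drift}\label{s4}

In this section we return to the stopped particle system and apply Proposition \ref{decay} on intervals of length at most $L^2$. The part of the pressure flux that is nonlinear in $w$ is
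\[
\mathcal N=\mu\,\nabla[p(W*\mu)-p(W*u)]-u\,\nabla[p'(W*u)\,W*w].
\]

\begin{proposition}\label{aver}
Let $I=[t_0,t_1]\subset[0,T_\eps]$ with $|I|\le L^2$.
\begin{enumerate}
\item[(a)] For every $i$,
\[
\sup_{t\in I}\Big|\int_{t_0}^t\big(b^i_r-\bar b_r(Y_r^i)\big)\,dr\Big|\prec\delta\,\ell_{|I|}.
\]
\item[(b)] Let $\psi=\chi_{\Lambda'}$ with $\Lambda'=N^{o(1)}$. For $x\in\R^d$ and a deterministic function $a$ with $|a|\le1$,
\[
\int_Ia(t)\,\psi*\mathcal N_t(x)\,dt\prec\delta^2\ell_{|I|}+N^{-c}\eps\delta|I|.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1 Freezing the background.}
In case (a) let $o_t=Y^i_t$, $a=1$ and $k=1$. In case (b) let $o_t=x$ and $k=2$. Put
\[
\bar u=u_{t_0}(o_{t_0}),\qquad v=u-\bar u,\qquad\pi=\tfrac1n\delta_{Y^i},\qquad\lambda(y)=\la(y-o_{t_0})/L\ra .
\]
The number $\bar u$ is known at time $t_0$. On $I$, the bounds \eqref{ureg}, \eqref{count} and \eqref{disp} give
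\[
|v|+|W*v|+|W*(v+w)|\le Ch\lambda,\qquad\lambda(o_t)\prec1.
\]
On bounded sets the Taylor remainder $\tilde p=p(\bar u+\cdot)-\bar p$ satisfies $|\tilde p'(z)|\le C|z|^{\gamma-1}$ and $|\tilde p''(z)|\le C|z|^{\gamma-2}$. By \eqref{par} and $\eps\le h$,
\begin{equation}\label{taylor}
\begin{aligned}
&\big|\nabla[\tilde p(W*(v+w))-\tilde p(W*v)]\big|+\big|\nabla[\tilde p'(W*v)\,W*w]\big|\\
&\qquad\le C(h^{\gamma-1}+\eps h^{\gamma-2})\,\delta\lambda^\gamma\le CN^{-c}\eps\delta\lambda^\gamma .
\end{aligned}
\end{equation}
The true drifts differ from those described by $\cL$ by
\[
\bar\varrho=\bar b+\nabla\bar p(W*v),\qquad\varrho^j=b^j+\nabla\bar p(W*(v+w))(Y^j).
\]
From \eqref{ureg}, \eqref{Kw}, \eqref{dec} and \eqref{taylor} we obtain
\begin{equation}\label{resid}
|\bar\varrho|+\eps^{-1}|\nabla\bar\varrho|\le C\eps,\qquad|\varrho^j-\bar\varrho(Y^j)|\prec\eps\delta\lambda(Y^j)^\gamma+g^j.
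\end{equation}

\step{Step 2 Reduction to an odd polynomial.}
In case (b), let
\[
F=\big\la\psi,\ (\bar u+v+w)\nabla[\bar p(W*(v+w))-\bar p(W*v)]-(\bar u+v)\nabla[\bar p'(W*v)\,W*w]\big\ra .
\]
For a polynomial $H$, write $\widetilde H$ for $\Tr_xH$ evaluated at the current fields. By \eqref{taylor},
\[
\psi*\mathcal N(x)=\widetilde F+O_\prec(N^{-c}\eps\delta).
\]

In case (a), let
\[
F=-\big\la\chi,\ \pi\nabla[\bar p(W*(v+w))-\bar p(W*v)]\big\ra .
\]
For $H$ linear in $\pi$, write $\widetilde H=n\int\Tr_{x'}H\,dx'$, evaluated at the current fields. If $f(y_0,y)$ is a kernel of $H$ and $y_0$ is the variable of $\pi$, then the remaining fields in $\widetilde H$ are tested against
\[
f^\sharp(y-Y^i),\qquad f^\sharp(y)=\int f(z,y+z)\,dz,
\]
where shifts act on all variables. The kernel $f^\sharp$ is band-limited, and $\|f^\sharp\|_{R,q}\le C\|f\|_{R,q}$. Differentiation with respect to this explicit occurrence of $Y^i$, which we denote by $\nabla_\circ$, replaces $f$ by $\nabla_{y_0}f$. Moreover $b^i-\bar b(Y^i)=\widetilde F+\varrho^i-\bar\varrho(Y^i)$. By \eqref{resid} and \eqref{nearsum}, the time integral of $|\varrho^i-\bar\varrho(Y^i)|$ is $\prec\delta\ell_{|I|}$.

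In both cases the components of $F$ are odd, are $\prec_11$, and contain only monomials of weight at least $k$. It remains to prove
\begin{equation}\label{goal}
\sup_{t\in I}\Big|\int_{t_0}^ta\widetilde F\,dr\Big|\prec\delta^k\ell_{|I|}.
\end{equation}

\step{Step 3 The corrector.}
Let $j_0$ be a large fixed integer, and let $\Psi_t$ be the part of order at most $j_0$ of
\[
\int_t^{t_1}a(r)P_{r-t}F\,dr.
\]
All its monomials have weight at least $k$. Proposition \ref{decay} gives $P_rF\prec_{\ell_r}\ell_r^{-1}$ and $\partial P_rF\prec_{\ell_r}\ell_r^{-2}$. Hence $\Psi_t\prec_L\ell_{|I|}$. Furthermore, each kernel of $\partial\Psi_t$ is dominated pointwise by the corresponding function $\int_0^{|I|}|\partial P_rF|\,dr$. This function does not depend on $t$, and its weighted norms at scale $L$, including those in \eqref{bern}, are $\prec1$. Finally,
\[
(\partial_t+\cL)\Psi_t=-a(t)F+E_t,
\]
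where $E_t\prec_LL$ is a finite sum of monomials of order greater than $j_0$.

Consider a monomial whose kernel is $\prec_L1$, evaluated at the fields. Each factor $w$ contributes $\delta$, by Lemma \ref{high}. Each factor $1/n$ contributes at most $\delta^2$. Each factor $v$ contributes $h$, because the powers of $\lambda$ are absorbed by the weighted norms. Since $\delta\le h$, this shows $\widetilde E_t\prec Lh^{2j_0/3}$. We fix $j_0$ so large that $L^3h^{2j_0/3}\le\delta^2$. In the same way,
\begin{equation}\label{corr}
\begin{gathered}
\widetilde\Psi_t\prec\delta^k\ell_{|I|},\qquad\nabla_\circ\widetilde\Psi_t\prec\delta^k,\\
\nabla D_v\widetilde\Psi_t(z)\prec\delta^k\,\Theta(z-o_t),\qquad\nabla D_w\widetilde\Psi_t(z)\prec\delta^{k-1}\Theta(z-o_t).
\end{gathered}
\end{equation}
Here $\Theta$ is independent of $t$ and satisfies $\|\la\cdot/L\ra^q\Theta\|_*\prec1$ for all $q$. In case (b) we set $\nabla_\circ=0$.

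\step{Step 4 It\^o's formula.}
Since $\cL$ commutes with translations,
\begin{align*}
d\widetilde\Psi_t={}&(-a\widetilde F+\widetilde E_t)\,dt+\la u,\bar\varrho\cdot\nabla D_v\widetilde\Psi_t\ra\,dt+\la w,\bar\varrho\cdot\nabla D_w\widetilde\Psi_t\ra\,dt\\
&+\frac1n\sum_j\big(\varrho^j-\bar\varrho(Y^j)\big)\cdot\nabla D_w\widetilde\Psi_t(Y^j)\,dt+\varrho^i\cdot\nabla_\circ\widetilde\Psi_t\,dt\\
&+\sqrt{2\sigma}\Big(\frac1n\sum_j\nabla D_w\widetilde\Psi_t(Y^j)\cdot dB^j+\nabla_\circ\widetilde\Psi_t\cdot dB^i\Big).
\end{align*}
We estimate the terms by \eqref{count}, \eqref{resid} and \eqref{corr}.
\begin{itemize}
\item The two terms with brackets integrate to $O_\prec(\eps\delta^k|I|)$. For the second one we use \eqref{prod}, as $\nabla D_w\widetilde\Psi_t$ is band-limited.
\item In the sum over $j$, we apply \eqref{nearsum} on each cube and add up with the weights $\sup_{Q_z}\Theta$. The integral is $\prec\delta^{k-1}(\eps\delta|I|+\delta_N\ell_{|I|})$.
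\item The term with $\varrho^i$ integrates to $O_\prec\big(\delta^k(\eps|I|+\delta_N\ell_{|I|})\big)$.
\item The martingale has quadratic variation $\prec|I|(n^{-1}\delta^{2k-2}+\delta^{2k})$.
\end{itemize}
Since $\eps|I|\le\ell_{|I|}$ and $n^{-1}\le\delta^2$, all these contributions are $\prec\delta^k\ell_{|I|}$. So are the boundary values of $\widetilde\Psi$ and the integral of $\widetilde E$. This proves \eqref{goal}.
\end{proof}

\section{Convergence in Probability with the Algebraic Cut-offs}\label{s5}

In this section we improve the three inequalities that define $\tau$. The main task is to improve \eqref{S1}.

\begin{proposition}\label{dens}
Let $h_0=N^{-c/(d+5)}$. Then $\sup_{t\le\tau}\|\chi*w_t\|_\infty\prec h_0\delta$.
\end{proposition}

We first show that $w$ approximately solves a linear equation. Define
\[
\mathcal M\phi=\sigma\Delta\phi+\bar b\cdot\nabla\phi+W*\big[p'(W*u)\nabla\cdot(u\nabla\phi)\big]-\chi*\cK(u\nabla\phi).
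\]
When $\cK$ acts on a vector field, a scalar product is understood.

\begin{lemma}\label{weak}
Let $\phi_r$, $s\le r\le t$, be deterministic Schwartz functions that are uniformly band-limited and Lipschitz in $r$. Given a partition of $[s,t]$ into polynomially many intervals $I$, put
\[
[\phi]=\sum_I\ell_{|I|}\,\big\|\sup_{r\in I}|\nabla\phi_r|\big\|_*.
\]
Then
\[
\la w_t,\phi_t\ra-\la w_s,\phi_s\ra-\int_s^t\la w_r,(\partial_r+\mathcal M)\phi_r\ra\,dr\prec N^{-c}\delta\,[\phi].
\]
\end{lemma}

\begin{proof}
By It\^o's formula, \eqref{dec} and the oddness of $K$, the left-hand side equals a martingale plus the time integral of
\[
-\la\mathcal N,\nabla\phi\ra+\la w,\cK(\chi*w)\cdot\nabla\phi\ra+\frac1n\sum_jO_\prec(\eps\delta_N+g^j)\,|\nabla\phi(Y^j)|.
\]
Consider one interval $I$, and normalize $\|\sup_I|\nabla\phi|\|_*=1$. Recall that $\eps|I|\le C\ell_{|I|}$. The martingale is $\prec n^{-1/2}\ell_{|I|}$. The third term integrates to $O_\prec(\delta_N\ell_{|I|})$ by \eqref{nearsum}. The second integrates to $O_\prec(\eps\delta^2|I|)$ by \eqref{Kw} and \eqref{prod}, because the product tested against $w$ is band-limited.

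For the first term, write $\la\mathcal N,\nabla\phi\ra=\int\nabla\phi(x)\cdot\psi*\mathcal N(x)\,dx$ with a suitable $\psi=\chi_{\Lambda'}$. Divide $I$ into $\lceil|I|/L^2\rceil$ equal pieces, apply Proposition \ref{aver}(b) on each piece, and integrate over $x$. The result is
\[
\prec\delta^2\big(\ell_{|I|}+|I|/L\big)+N^{-c}\eps\delta|I|\le C\big(\delta^2/h+N^{-c}\delta\big)\ell_{|I|}.
\]
Since $\delta_N=N^{-c}\delta$ and $\delta\le N^{-c}h$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dens}]
\step{Step 1 Macroscopic test functions.}
We claim that for deterministic $\varphi\in C^4_b(\R^d)$,
\begin{equation}\label{macro}
\la w_t,\eps^d\varphi(\eps\,\cdot)\ra\prec N^{-c}\delta\,\|\varphi\|_{C^4}.
\end{equation}
Assume $\|\varphi\|_{C^4}=1$. In the original variables, solve the backward problem
\begin{equation}\label{adj}
\partial_r\varphi_r+\big(\sigma+u^\sigma p'(u^\sigma)\big)\Delta\varphi_r+(K*u^\sigma)\cdot\nabla\varphi_r-K*(u^\sigma\nabla\varphi_r)=0,\qquad\varphi_{\eps^2t}=\varphi .
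\end{equation}
It is uniformly parabolic by Assumption \ref{ass}(iii) at $\zeta=0$. With $\nu=\min\{\gamma-2,\frac12\}$, its coefficients are bounded in $C^{1,\nu}$, uniformly in time. The nonlocal term is bounded from $C^{2,\nu}$ to $C^{1,\nu}$, because $u^\sigma$ is bounded in $L^1\cap W^{2,\infty}$.

For a uniformly parabolic equation with coefficients in $L^\infty_tC^\nu_x$, the Schauder theory \cite{KrP} gives a solution in $L^\infty_tC^{2,\nu}_x$. Its norm is controlled by the $C^{2,\nu}$ norm of the datum and the $L^\infty_tC^\nu_x$ norm of the source. Apply this to \eqref{adj} and to its first derivatives, with the nonlocal term as a source. By the maximum principle and interpolation, the resulting map is a contraction in $L^\infty_tC^{2,\nu}_x$ on short time intervals. We obtain a solution with
\[
\sup_r\big(\|\varphi_r\|_{C^3}+\|\partial_r\varphi_r\|_{C^1}\big)\le C.
\]

Let $\theta_N$ be a smooth cut-off with bounded derivatives that equals one on $B_{2\ln N}$ and vanishes outside $B_{3\ln N}$. Put
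\[
\phi_r=\chi*\big[\eps^d(\theta_N\varphi_{\eps^2r})(\eps\,\cdot)\big].
\]
With the single interval $[0,t]$ we have $[\phi]\prec1$. Note that
\[
\bar b\cdot\nabla\phi+p'(u)\nabla\cdot(u\nabla\phi)=\cK u\cdot\nabla\phi+up'(u)\Delta\phi.
\]
So $\partial_r+\mathcal M$ is the rescaled operator of \eqref{adj} with some mollifications inserted. Each mollification, including the one in $\phi_r$, acts on a function that is Lipschitz in the original variables. Each therefore produces a relative error $O(\eps)$. The cut-off has a negligible effect on $\mathcal B$, since $u$ is negligible outside $\mathcal B$. Hence $(\partial_r+\mathcal M)\phi_r\prec\eps^{d+3}$ on $\mathcal B$, and it is $\prec\eps^{d+2}$ everywhere.

The measure $|w|$ has total mass at most $2\eps^{-d}$ and negligible mass outside $\mathcal B$. Thus the integral in Lemma \ref{weak} is $\prec\eps$. For the same reasons $\la w_t,\phi_t\ra$ differs from the left-hand side of \eqref{macro} by $O_\prec(\eps)$. Finally $\la w_0,\phi_0\ra\prec N^{-1/2}$ by Hoeffding's inequality. Lemma \ref{weak} now gives \eqref{macro}.

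\step{Step 2 Microscopic test functions.}
Fix $(t,x)$. Put $L_0=h_0/\eps$, $s=(t-L_0^2)_+$ and $\kappa=u_t(x)p'(u_t(x))$. Let $\phi_r=S_{t-r}\chi(x-\cdot)$ for $s\le r\le t$. For a dyadic partition in $t-r$, Lemma \ref{heat} gives $[\phi]\prec1$. Moreover
\begin{align*}
(\partial_r+\mathcal M)\phi={}&W*\big[(up'(W*u)-\kappa)\Delta\phi+p'(W*u)\nabla u\cdot\nabla\phi\big]\\
&+\bar b\cdot\nabla\phi-\chi*\cK(u\nabla\phi).
\end{align*}
On $[s,t]$ we have $|up'(W*u)-\kappa|\le Ch_0\la(y-x)/L_0\ra$. We pair the three terms with $w$, using \eqref{count}, \eqref{prod} and \eqref{Kw} respectively. This gives
\[
\int_s^t|\la w_r,(\partial_r+\mathcal M)\phi_r\ra|\,dr\prec\delta\int_s^t\big(h_0\ell_{t-r}^{-2}+\eps\ell_{t-r}^{-1}\big)dr\prec h_0\delta .
\]
If $s=0$, then $\la w_s,\phi_s\ra\prec\delta_N$ by \eqref{init}. If $s>0$, then $\phi_s=\eps^d\varphi(\eps\,\cdot)$ with $\|\varphi\|_{C^4}\prec h_0^{-d-4}$, by Lemma \ref{heat}. In that case \eqref{macro} gives
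\[
\la w_s,\phi_s\ra\prec N^{-c}h_0^{-d-4}\delta=h_0\delta.
\]
Lemma \ref{weak} now yields $\chi*w_t(x)\prec h_0\delta$. The grid argument after \eqref{Kw} makes this bound uniform in $(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Up to time $\tau$, the left-hand side of \eqref{S1} is $\prec h_0\delta$ by Proposition \ref{dens}. That of \eqref{S2} is $\prec\delta^2$ by Lemmas \ref{drift} and \ref{near}. That of \eqref{S3} is $\prec\delta L\le N^{-c}hL$, by Proposition \ref{aver}(a) applied on consecutive intervals of length $L^2$. So w.h.p.\ each of the three quantities stays below half of its threshold on $[0,\tau]$. They are continuous in time, and hence $\tau=T_\eps$ w.h.p.

By \eqref{count} and \eqref{ureg},
\[
\mathcal E_1=\sup_t\|V*\mu_t-u_t\|_\infty\prec\delta.
\]
For the trajectories, sum Proposition \ref{aver}(a) over $O(h^{-2})$ intervals and return to the original variables. The drift of \eqref{LS} is Lipschitz, so Gr\"onwall's inequality gives
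\[
\mathcal E_2\le C\eps\max_i\sup_{t\le T_\eps}\Big|\int_0^t\big(b^i_r-\bar b_r(Y^i_r)\big)\,dr\Big|\prec\eps h^{-2}\delta L=\frac\delta h\le N^{-\alpha+\frac{\beta_p}{\gamma-1}+2c}.
\]
Since $c$ is arbitrarily small, this proves (b). Under the hypotheses of (a) we have $\alpha>0$. So (b) applies with every large $\gamma$, and this proves (a).
\end{proof}

\section{Propagation of Chaos in the Strong Sense}\label{s6}

In this section we deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{strong}]
We use the rescaled variables. Fix $t$ and let $s=(t-1)_+$. We have shown that $\int_s^t|b^i|^2dr\prec\delta^2$. Switch off the drifts of $Y^1,\dots,Y^l$ when $\sum_{i\le l}\int_s^\cdot|b^i|^2dr$ reaches $N^{2c}\delta^2$. This changes the paths only with negligible probability. By Girsanov's theorem and Pinsker's inequality, the density of $(Y^1_t,\dots,Y_t^l)$ is therefore within $CN^c\delta$ in $L^1$ of
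\[
\E\prod_{i\le l}G_{t-s}(y_i-Y^i_s).
\]
If $s=0$, this function equals $f^{\otimes l}$ with $f=\eps^dG_t*u_0$. If $s>0$, then by exchangeability it is within $l^2/N$ in $L^1$ of $\E f^{\otimes l}$, with $f=\eps^dG_1*\mu_s$.

In both cases $f$ is a probability density. By \eqref{S1} and \eqref{ureg}, $\|f-\eps^du_t\|_\infty\prec\eps^d\delta$. Both $f$ and $\eps^du_t$ have negligible mass outside $2\mathcal B$. Hence $\|f-\eps^du_t\|_1\prec\delta$, and so
\[
\E\|f^{\otimes l}-(\eps^du_t)^{\otimes l}\|_1\prec l\delta.
\]
The $L^1$ distance between laws is invariant under the rescaling, and $c$ is arbitrarily small. The corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{deg}]
By \cite[Theorem 3]{I}, there are $\sigma^{(j)}\to0$ and a weak solution $u$ of \eqref{KS} such that $u^{\sigma^{(j)}}\to u$ in $L^{2m}((0,T)\times\R^d)$. Assumption \ref{ass} holds for each $\sigma^{(j)}$. Interpolate Theorem \ref{main}(a) with the conservation of mass. This gives $N_1<N_2<\cdots$ such that, for $\sigma=\sigma^{(j)}$ and $N\ge N_j$,
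\[
\mathbb P\big(\|V^{\eps_p}*\mu^N-u^{\sigma^{(j)}}\|_{L^{2m}}>1/j\big)\le1/j.
\]
It suffices to take $\sigma_N=\sigma^{(j)}$ for $N_j\le N<N_{j+1}$.
\end{proof}

\end{document}
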